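\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\oX}{\overline X}

\begin{document}

\title[Local slowdown asymptotics for excited random walk]
{Return probabilities and local slowdown asymptotics for transient excited random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider excited random walk on the integers with boundedly many cookies per site and mean total drift $\delta>1$. We find the exact asymptotics of the averaged point probabilities $\P(X_n=x)$ for sites $x$ far behind the typical position of the walk. In particular, the return probability is asymptotic to a multiple of $n^{-\delta/2}$. We also obtain the exact asymptotics of the diffusive and subdiffusive slowdown probabilities, whose order was determined by Peterson.
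\end{abstract}

\maketitle

\section{Introduction}

\subsection{Excited random walk}
This paper concerns the probability of finding a transient excited random walk at a prescribed site at a prescribed time. The model was introduced by Benjamini and Wilson \cite{BW} and generalized by Zerner \cite{Zer} and by Kosygina and Zerner \cite{KZ08}. It is one of the basic examples of a self-interacting walk; see the survey \cite{KZ13}.

Our main results are local limit theorems for the positions at which the walk has been slowed down. They refine the tail estimates of Peterson \cite{Pet12,Pet15} to point probabilities. They also give asymptotic equivalents in all the cases where the main theorem of \cite{Pet15} gives only the order of magnitude.

A cookie environment is an array $\omega=(\omega(i,j))_{i\in\Z,j\ge1}$ with entries in $[0,1]$. Given $\omega$, the walk $(X_n)_{n\ge0}$ starts at $0$. On its $j$th visit to $i$ it steps to $i+1$ with probability $\omega(i,j)$, and to $i-1$ otherwise. We make the usual assumptions: the stacks $\omega(i,\cdot)$, $i\in\Z$, are iid, there is an integer $M\ge1$ such that $\omega(i,j)=1/2$ for $j>M$, and
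\begin{equation}\label{eq:ell}
 \E\prod_{j\le M}\omega(0,j)>0,\qquad \E\prod_{j\le M}(1-\omega(0,j))>0 .
\end{equation}
Cookies of both signs are allowed, and so are deterministic stacks. The law of the walk averaged over $\omega$ is denoted by $\P$. We write $T_x=\inf\{n:X_n=x\}$ and $\oX_n=\max_{k\le n}X_k$.

The behaviour of the walk is governed by the mean total drift
$$
 \delta=\E\sum_{j\le M}(2\omega(0,j)-1).
$$
It is known \cite{Zer,BS1,KZ08} that $X_n\to+\infty$ if and only if $\delta>1$, and that $X_n/n$ converges a.s.\ to a constant $v$, which is positive if and only if $\delta>2$. Limit laws were found in \cite{BS2,KZ08,KM}. We assume throughout that
$$
 \delta>1,\qquad\text{and we put}\quad \alpha=\delta/2 .
$$
The case $\delta<-1$ is symmetric. The typical order of $X_n$ is
$$
 \kappa_n=\begin{cases} n^{\alpha},& 1<\delta<2,\\ n/\log n,&\delta=2,\\ n,&\delta>2.\end{cases}
$$

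\subsection{Sublinear scales}
The probability of lagging far behind $\kappa_n$ is described by the following result.

\begin{lem}[Peterson \cite{Pet15}]\label{lem:pet15}
There is $A>0$ such that for $1/2<\gamma<\min(1,\alpha)$,
$$
 \P(T_{\lfloor n^\gamma\rfloor}>n)\sim\P(X_n<n^\gamma)\sim An^{\gamma-\alpha}.
$$
For $0<\gamma\le1/2$,
\begin{equation}\label{eq:pet}
 \P(X_n<n^\gamma)\asymp n^{(1-\delta)/2},\qquad
 \P(T_{\lfloor n^\gamma\rfloor}>n)\asymp n^{2\gamma-(1+\delta)/2}.
\end{equation}
\end{lem}

This leaves open whether the ratios in \eqref{eq:pet} converge, and it does not determine point probabilities. We are not aware of an earlier result giving even the order of $\P(X_{2n}=0)$ in the transient case. Our first theorem is the following.

\begin{thm}\label{thm:main1}
There are a constant $K>0$ and a continuous function $\phi:\R\to(0,\infty)$, the latter depending only on $\delta$, such that for every sequence $\eps_n\downarrow0$,
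$$
 \lim_{n\to\infty}\ \sup_{\substack{x\le\eps_n\kappa_n\\ x\equiv n\ (\mathrm{mod}\ 2)}}
 \Big|n^{\alpha}\,\P(X_n=x)-2K\phi\big(x/\sqrt n\big)\Big|=0 .
$$
We have $\phi(u)\to1$ as $u\to+\infty$ and $\phi(u)\le Ce^{-c|u|}$ for $u\le0$. In particular, along even $n$,
\begin{equation}\label{eq:return}
 \P(X_n=0)\sim 2K\phi(0)\,n^{-\delta/2},\qquad\text{where}\quad
 \phi(0)=\frac\pi4\,\frac{\Gamma(\alpha)\Gamma(\alpha+1)}{\Gamma(\alpha+\frac12)^2}.
\end{equation}
\end{thm}

Both $K$ and $\phi$ are identified in Section~\ref{sec:bp}. Kosygina and Zerner \cite{KZ14} proved that the first return time to $0$ is finite and larger than $n$ with probability asymptotic to a multiple of $n^{-(\delta-1)/2}$. For a renewal process this would suggest return probabilities of order $n^{-(\delta+1)/2}$. By \eqref{eq:return}, the memory of the walk makes them larger by a factor $\sqrt n$.

The next theorem gives the exact form of both relations in \eqref{eq:pet}.

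\begin{thm}\label{thm:main2}
Let $x=x_n$ be integers, and let $n\to\infty$.
\begin{enumerate}
\item[(i)] If $x/\sqrt n\to u\in\R$, then
$\P(X_n\le x)\sim K n^{(1-\delta)/2}\int_{-\infty}^u\phi(s)\,ds$.
\item[(ii)] If $x/\sqrt n\to u\in(0,\infty)$, then $\P(T_x>n)\sim K\Psi(u)\,n^{(1-\delta)/2}$, where $\Psi(u)>0$ is given by \eqref{eq:Psi} and depends only on $u$ and $\delta$.
\item[(iii)] If $x\to\infty$ and $x/\sqrt n\to0$, then
$$
 \P(T_x>n)\sim \frac{K\,\Gamma(\alpha+1)}{\sqrt2\,\Gamma(\alpha+\frac12)}\;x^2\,n^{-(1+\delta)/2}.
$$
\end{enumerate}
\end{thm}

The proof also shows that $K$ equals the constant $A$ of Lemma~\ref{lem:pet15}.

\subsection{The ballistic regime}
When $\delta>2$, moving at a positive speed smaller than $v$ also has a polynomial cost.

\begin{lem}[Peterson \cite{Pet12}]
If $\delta>2$ and $0<v'<v$, then $\log\P(X_n<v'n)/\log n\to1-\alpha$.
\end{lem}

Tail probabilities of this kind can be treated with the estimates for iid heavy-tailed sums used in \cite{Pet12,Pet15}. Here we determine the point probabilities.

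\begin{thm}\label{thm:main3}
Let $\delta>2$ and $\max(1/2,1/\alpha)<\gamma<1$. Suppose that $n\to\infty$, $x\equiv n\pmod 2$, $x/\sqrt n\to\infty$ and $\Delta:=n-x/v\ge n^\gamma$. Then
$$
 \P(X_n=x)\sim 2K\Delta^{-\alpha}\Big(1+\frac{\alpha x}{v\Delta}\Big),
 \qquad
 \P(T_x=n)\sim \delta K\,x\,\Delta^{-\alpha-1}.
$$
\end{thm}

The lower bound on $\gamma$ is the fluctuation exponent of $X_n$, so it cannot be reduced. The window of typical fluctuations and the recurrent case $|\delta|\le1$ are not considered in this paper.

\subsection{The structure of the paper}
In Section~\ref{sec:bp} we express $\P(X_n=x)$ through two branching processes, state two theorems about them, and deduce the results above. Section~\ref{sec:approach} explains the method and its antecedents, and Section~\ref{sec:prel} contains tail and moment bounds. The two theorems are proved in Sections~\ref{sec:proofQ} and~\ref{sec:W}. They rest on an estimate for generating functions, which is proved in Section~\ref{sec:fourier}.

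Positive constants $c,C$ may change from line to line. They depend only on the law of $\omega$ and on fixed exponents.

\section{Branching processes with migration}\label{sec:bp}

\subsection{Construction of the associated processes}
We use the coin-toss construction of \cite{KZ08}. Let $\xi_{i,j}\in\{-1,1\}$ be the step prescribed for the $j$th visit to $i$. Under $\P$ the sequences $\xi_i=(\xi_{i,j})_{j\ge1}$ are iid. In each of them the terms with $j>M$ are fair coins, independent of each other and of the first $M$ terms.

Let $F_i(r)$ be the number of $-1$'s in $\xi_i$ before the $r$th $+1$. Let $H_i(l)$ be the number of $+1$'s before the $l$th $-1$. We set $F_i(0)=H_i(0)=0$ and omit $i$ when it is irrelevant. Let $B(l,r)$ be the probability that exactly $r$ of the first $l+r$ terms of $\xi_i$ equal $+1$.

The backward process $V$ and the forward process $U$ are defined by
$$
 V_j=F_j\big(V_{j-1}+\1_{\{j\le y\}}\big),\qquad
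 U_j=H_j\big(U_{j-1}+\1_{\{j\le y\}}\big),\qquad j\ge1 .
$$
The integer $y\ge0$ counts the generations with an immigrant. For $V$ we also allow $y=\infty$. We write $\P^y_h$ for the law of either process started at $h$. Both are monotone in $h$ and $y$. Their lifetimes and total populations are
$$
 \sigma=\inf\{j\ge0:V_j=0\},\quad S=\sum_{j<\sigma}V_j,\qquad
 \sigma'=\inf\{j\ge y:U_j=0\},\quad S'=\sum_{j<\sigma'}U_j .
$$
We will see in Lemma~\ref{lem:exit} that $\sigma$ has finite mean, whereas $\sigma'$ may be infinite.

For $V$ started at $0$ put
$$
 \sigma_+=\inf\{j\ge1:V_j=0\},\qquad S_+=\sum_{j<\sigma_+}V_j,\qquad
 f_y(m,d)=\P^y_0(S_+=m,\ \sigma_+=d).
$$
For finite $y$, let $W_y$ have the law of $\sum_{j\ge1}V_j$ under $\P_0^y$. Thus $W_0=0$.

For $x\in\Z\cup\{+\infty\}$ let $\Q_x$ be the restriction to $\{\sigma'<\infty\}$ of the measure
$$
 \sum_{l,r\ge0}B(l,r)\,\P_l^{x^+}\otimes\P_r^{x^-}.
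$$
The first factor governs $V$, the second governs $U$, and $x^\pm=\max(\pm x,0)$. Set $R=S+S'$ and, for $b\in[0,\infty]$,
$$
 q_x(m,d,d')=\Q_x(R=m,\sigma=d,\sigma'=d'),\qquad
 q^b(m,d)=\sum_{d'\le b}q_\infty(m,d,d').
$$
These arrays vanish for $m<0$.

\begin{lem}\label{lem:rep}
For $x\in\Z$, $m\ge0$ and $n=|x|+2m$,
\begin{equation}\label{eq:rep}
 \P(X_n=x,\ \oX_n\le x+b)
 =\Q_x(R=m,\sigma\ge x,\sigma'\le b)+\sum_{0\le d<x}\E\,q^b(m-W_{x-d},d).
\end{equation}
For $x\ge1$, the hitting time $T_x$ has the law of $x+2W_x$.
\end{lem}

\begin{proof}
Suppose that exactly $r$ of the first $l+r$ coins at $x$ equal $+1$. Build $V$ from $V_0=l$, with $y=x^+$, using the coins at $x-1,x-2,\dots$. Build $U$ from $U_0=r$, with $y=x^-$, using the coins at $x+1,x+2,\dots$. We claim that visit number $l+r+1$ to $x$ occurs at time $n$ if and only if $\sum_j(V_j+U_j)=m$.

If the visit occurs at time $n$, then the last step from every other visited site points towards $x$. Each edge has been crossed equally often in both directions, except for one extra crossing towards $x$ on each edge between $0$ and $x$. By induction, $V_j$ is the number of left steps from $x-j$, and $U_j$ is the number of right steps from $x+j$. Hence $n=|x|+2\sum_j(V_j+U_j)$ and $\oX_n=x+\sigma'$.

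Conversely, suppose that the sum is $m$. Mark the first $l+r$ coins at $x$ and all coins read in the construction of $V$ and $U$, and regard them as arrows. There are $n$ arrows, and they satisfy the balance relations just described. Run the walk until it first needs an unmarked coin. By balance, this happens at $x$, and the unused arrows on each edge are equally numerous in both directions. If a site $i\ne x$ has an unused arrow, then its last arrow, which points towards $x$, is unused. So the neighbour of $i$ in the direction of $x$ also has an unused arrow. Continuing, we find an unused arrow at $x$, which is impossible. This proves the claim.

Now sum over $l,r$. On $\{\sigma\ge x\}$ we have $\sum_jV_j=S$. On $\{\sigma=d\}$ with $d<x$, the sum $\sum_{j>d}V_j$ is an independent copy of $W_{x-d}$. This gives \eqref{eq:rep}. The case $l=r=0$ gives the law of $T_x$.
\end{proof}

\subsection{Diffusion approximation and the profile}
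We assign to the four transitions
\begin{equation}\label{eq:four}
 h\mapsto F(h),\quad F(h+1),\quad H(h),\quad H(h+1)
\end{equation}
the drifts $a=-\delta,\ 1-\delta,\ \delta,\ 1+\delta$, respectively. By the diffusion with drift $a$ we mean the solution of
$$
 dY_t=a\,dt+\sqrt{2Y_t}\,d\mathsf B_t,\qquad Y_0=h>0,
$$
absorbed at $0$, where $\mathsf B$ is a Brownian motion. The process $2Y$ is a squared Bessel process of dimension $2a$, so $Y$ does not hit $0$ if $a\ge1$. Run with the clock $2\int Y$, the process $Y$ becomes a Bessel process of dimension $1+a$.

Let $G_s$ denote a gamma variable with shape $s$ and scale $1$. A Bessel process of dimension $2-2s<2$ started at $h$ hits $0$ at a time distributed as $h^2/(2G_s)$; see \cite{GY}. So for $a<1$ the absorption time $\zeta$ of $Y$ satisfies
\begin{equation}\label{eq:gamma}
 \zeta\overset d=\frac h{G_{1-a}},\qquad 2\int_0^\zeta Y_t\,dt\overset d=\frac{h^2}{2G_{(1-a)/2}}.
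\end{equation}
Write $\chi(h)=\P^0_h(\sigma'<\infty)$. This function is positive and nonincreasing.

\begin{lem}[Kosygina, Mountford \cite{KM}; Kosygina, Zerner \cite{KZ14}]\label{lem:kz}
\leavevmode
\begin{enumerate}
\item[(i)] $\chi(h)\sim c_\chi h^{1-\delta}$ as $h\to\infty$, for some $c_\chi\in(0,\infty)$.
\item[(ii)] Let $Z$ be the Markov chain with one of the transitions \eqref{eq:four}, and let $Z_0/N\to h>\eps>0$ as $N\to\infty$. Then $Z_{\lfloor N\cdot\rfloor}/N$, stopped on entering $[0,\eps]$, converges in law in the Skorokhod topology to the diffusion with the corresponding drift, stopped in the same way. The stopping times converge jointly with the processes.
\item[(iii)] Let $r/N\to h>0$. Under $\P^0_r(\,\cdot\mid\sigma'<\infty)$, the process $U_{\lfloor N\cdot\rfloor}/N$ converges in law to the diffusion $Y$ with drift $2-\delta$. Moreover $\sigma'/N\Rightarrow\zeta$ and $S'/N^2\Rightarrow\int_0^\zeta Y$.
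\end{enumerate}
\end{lem}

Parts (i) and (iii) are Proposition 16 and Theorem 14 of \cite{KZ14}. For (ii) see Proposition 11 and Lemma 12 there, and \cite[Lemma 3.1]{KM}. The three convergences in (iii) hold jointly. Indeed, in a Skorokhod representation of the processes, the lower limits of $\sigma'/N$ and $S'/N^2$ are at least $\zeta$ and $\int Y$. Together with convergence in law, this forces convergence in probability.

The constant in our theorems is
\begin{equation}\label{eq:K}
 K=\frac{2^{1-\alpha}(\delta-1)}{\Gamma(\alpha)}\,c_\chi .
\end{equation}
To define the profile, fix $u\in(-\infty,\infty]$ and $w\in[0,\infty]$. Let $Y,Y'$ be independent diffusions started at $h$. The process $Y$ has drift $1-\delta$ until time $u^+$ and drift $-\delta$ afterwards. The process $Y'$ has drift $1+\delta$ until time $u^-$ and drift $2-\delta$ afterwards. Denote the absorption time of $Y'$ by $\zeta'$, and define a measure on $(0,\infty)$ by
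\begin{equation}\label{eq:Lambda}
 \Lambda_{u,w}(dt)=\frac{2^\alpha\Gamma(\alpha)}{\delta-1}\int_0^\infty
 \E_h\Big[(Y'_{u^-})^{1-\delta};\ 2\int_0^\infty(Y+Y')\in dt,\ \zeta'\le w\Big]\,dh .
\end{equation}
We will show that it has a continuous density. Let $\phi(u,w)$ be the value of this density at $t=1$, and put
\begin{equation}\label{eq:Psi}
 \phi(u)=\phi(u,\infty),\qquad \Psi(u)=\int_{-\infty}^u\phi(s,u-s)\,ds .
\end{equation}

We also need a duality between $V$ and $U$; relations of this kind appear in \cite{ABO}. The inequalities $F_j(h+1)\ge l$ and $H_j(l)\le h$ are equivalent. Iterating gives
\begin{equation}\label{eq:dual}
 \P_0^\infty(V_j\ge l)=\P_l^0(\sigma'\le j).
\end{equation}
Under $\P^\infty_0$ the chain $V$ is aperiodic, and $\bar\sigma=\E_0^\infty\sigma_+$ is finite. Letting $j\to\infty$, we see that its stationary law $\nu$ satisfies
\begin{equation}\label{eq:nu}
 \nu[l,\infty)=\chi(l).
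\end{equation}

Suppose that $\delta>2$. Then $\mu=\sum_hh\nu(h)=\E^\infty_0S_+/\bar\sigma$ is finite, and $1/v=1+2\mu$; see \cite[Section 2.1]{Pet12}. Since $\sum_lB(l,r)=1+\E[F(r+1)-F(r)]$, equation \eqref{eq:nu} and stationarity give
\begin{equation}\label{eq:mass}
 \sum_{m,d}q^\infty(m,d)=\sum_{l,r}B(l,r)\chi(r)
 =\sum_h\nu(h)\big(h+1+\E F(h+1)\big)=\frac1v .
\end{equation}

\subsection{Reduction to the branching processes}
Let $q(m,\mathbf d)$ be a nonnegative array, where $\mathbf d$ consists of one or two nonnegative integers with sum $|\mathbf d|$. For $\lambda>1/2$, call the array \emph{$\lambda$-regular} if
\begin{equation}\label{eq:reg}
 \sum_{\mathbf d}e^{c|\mathbf d|/\sqrt m}\Big(q(m,\mathbf d)+m\,|q(m+1,\mathbf d)-q(m,\mathbf d)|\Big)\le Cm^{-\lambda},\qquad m\ge1 .
\end{equation}
By telescoping, a $\lambda$-regular array satisfies, for $0<\eps\le1/2$ and $L\ge0$,
\begin{align}
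 \sum_{\mathbf d}\ \max_{|j-m|\le\eps m}|q(j,\mathbf d)-q(m,\mathbf d)|&\le C\eps m^{-\lambda},\label{eq:R1}\\
 \sum_{|\mathbf d|\ge L}\ \sup_{j\ge m}q(j,\mathbf d)
 \le C\sum_{j\ge m}j^{-\lambda-1}e^{-cL/\sqrt j}&\le Cm^{-\lambda}\min(1,\sqrt m/L).\label{eq:R2}
\end{align}

\begin{thm}\label{thm:Q}
\leavevmode
\begin{enumerate}
\item[(i)] The arrays $q_x$ are $\alpha$-regular and the arrays $f_y$ are $(\alpha+1)$-regular. The constants do not depend on $x\in\Z\cup\{+\infty\}$ or on $1\le y\le\infty$.
\item[(ii)] The function $\phi$ is well defined and continuous on $(-\infty,\infty]\times[0,\infty]$. If $m\to\infty$ and $(x,b)/\sqrt{2m}$ tends to a point $(u,w)$ of this set, then
$$
 (2m)^\alpha\,\Q_x(R=m,\ \sigma'\le b)\to2K\phi(u,w).
$$
\item[(iii)] We have $\phi(\infty)=1$, and $\phi(0)$ is as in \eqref{eq:return}. Moreover, $\phi(u,w)>0$ if $w=\infty$, and also if $-w<u\le0$.
\item[(iv)] If $\delta>2$, then $\P_0^\infty(S_+=m)\sim\delta K\bar\sigma\,(2m)^{-\alpha-1}$.
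\end{enumerate}
\end{thm}

\begin{thm}\label{thm:W}
\leavevmode
\begin{enumerate}
\item[(i)] For $m\ge2$ we have $\E[W_y\wedge m]\le Cym/\kappa_m$. If $y\le c\kappa_m$, then $\P(W_y=m)\le Cym^{-\alpha-1}$.
\item[(ii)] Let $\delta>2$, $\max(1/2,1/\alpha)<\gamma<1$ and $y\to\infty$. Then $(W_y-\mu y)/y^\gamma\to0$ in probability. If $D=m-\mu y$ satisfies $D\ge y^\gamma$ and $D=o(y^2)$, then
$$
 \P(W_y=m)\sim\delta K\,y\,(2D)^{-\alpha-1}.
$$
\item[(iii)] If $y\to\infty$ and $y/\sqrt m\to0$, then
$$
 \P(W_y>m)\sim\frac{K\,\Gamma(\alpha+1)}{\sqrt2\,\Gamma(\alpha+\frac12)}\;y^2(2m)^{-(1+\delta)/2}.
$$
\end{enumerate}
\end{thm}

We now deduce the results of the introduction. In all three proofs, $m=(n-|x|)/2$.

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
We prove the stronger statement that
\begin{equation}\label{eq:joint}
 n^\alpha\,\P(X_n=x,\ \oX_n\le x+b)=2K\phi\big(x/\sqrt n,\,b/\sqrt n\big)+o(1),
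\end{equation}
uniformly in $b\in[0,\infty]$ and in $x\le\eps_n\kappa_n$ of the right parity.

{\sc Step 1. Nonpositive $x$.} The sum in \eqref{eq:rep} is empty, and $\sigma'\ge|x|$. Regularity therefore bounds $\P(X_n=x)$ by $Cm^{-\alpha}e^{-c|x|/\sqrt m}$ for $m\ge1$. For $m=0$ the probability is exponentially small in $n$, by \eqref{eq:ell}. Since either $m\ge n/4$ or $|x|\ge n/2$, we get
\begin{equation}\label{eq:neg}
 \P(X_n=x)\le Cn^{-\alpha}e^{-c|x|/\sqrt n},\qquad x\le0 .
\end{equation}
Theorem~\ref{thm:Q}(ii) gives \eqref{eq:joint} when $x/\sqrt n$ stays bounded. With \eqref{eq:neg}, it follows that $\phi(u,w)\le Ce^{-c|u|}$ for $u\le0$. Thus both sides of \eqref{eq:joint} tend to $0$ when $x/\sqrt n\to-\infty$.

{\sc Step 2. Positive $x$.} Now $2m\sim n$ and $x=o(\kappa_m)$. Fix $\eps\in(0,1/2)$. By Theorem~\ref{thm:W}(i), $\max_{y\le x}\P(W_y>\eps m)\to0$. The arrays $q^b$ are $\alpha$-regular uniformly in $b$, so \eqref{eq:R1} gives
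$$
 \sum_{d<x}\E\big[q^b(m-W_{x-d},d);\ W_{x-d}\le\eps m\big]
 =\sum_{d<x}q^b(m,d)+(O(\eps)+o(1))m^{-\alpha}.
$$
By the local bound in Theorem~\ref{thm:W}(i), the rest of the sum in \eqref{eq:rep} is at most
$$
 C_\eps\,x\,m^{-\alpha-1}\sum_{j\le m}\sum_dq^\infty(j,d)
 \le C_\eps\,x\,m^{-\alpha-1}\,\frac m{\kappa_m}=o(m^{-\alpha}).
$$
Finally, $q_x(m,d,d')=q_\infty(m,d,d')$ for $d<x$. Letting $\eps\to0$, we find that the right-hand side of \eqref{eq:rep} is $\Q_x(R=m,\sigma'\le b)+o(m^{-\alpha})$. Applying Theorem~\ref{thm:Q}(ii) along subsequences proves \eqref{eq:joint}. The remaining properties of $\phi$ are in Theorem~\ref{thm:Q}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
For (i), sum \eqref{eq:joint} with $b=\infty$ over the sites $x'\le x$ that have the parity of $n$. This gives a Riemann sum of mesh $2/\sqrt n$, whose tail is controlled by \eqref{eq:neg}. For (ii), do the same with $x'<x$ and $b=x-1-x'$, since $\{T_x>n\}=\{\oX_n\le x-1\}$. The limits are positive by Theorem~\ref{thm:Q}(iii). Part (iii) follows from Lemma~\ref{lem:rep} and Theorem~\ref{thm:W}(iii).

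For $\sqrt n\ll x\ll\kappa_n$ the same summation gives $\P(X_n\le x)\sim Kxn^{-\alpha}$. Hence $K=A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
We have $D:=m-\mu x=\Delta/2$ and $D\le n=o(x^2)$. We use Theorem~\ref{thm:W}(ii) with a slightly smaller exponent $\gamma$. It immediately gives the statement about $T_x$.

If $x=o(n)$, the statement about $X_n$ follows from Theorem~\ref{thm:main1}. Passing to subsequences, we may therefore assume that $\liminf x/n>0$. Put $L=\sqrt n\log^2n$, so that $L=o(D)$ and $L=o(x)$. By regularity, the terms with $\sigma>L$ in \eqref{eq:rep} contribute $O(ne^{-c\log^2n})$. It remains to evaluate
$$
 \sum_{d\le L}\sum_jq^\infty(j,d)\,\P(W_{x-d}=m-j).
$$
Fix a small $\eps>0$ and divide the values of $j$ into four ranges.

For $j\le\eps D$, the probability is $(1+O(\eps)+o(1))\delta Kx\Delta^{-\alpha-1}$. By \eqref{eq:mass}, the total weight of these terms tends to $1/v$.

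For $\eps D<j<(1-\eps)D$, the probability is at most $C_\eps x\Delta^{-\alpha-1}$, and the total weight tends to $0$.

For $|j-D|\le\eps D$, note that $(m-W_{x-d})/D\to1$ in probability, uniformly in $d\le L$. By \eqref{eq:R1} and Theorem~\ref{thm:Q}(ii), these terms contribute
$$
 \sum_{d\le L}q^\infty(\lfloor D\rfloor,d)+(O(\eps)+o(1))D^{-\alpha}
 =(2K+O(\eps)+o(1))\Delta^{-\alpha}.
$$

For $j>(1+\eps)D$, the same convergence in probability and \eqref{eq:R2} give a contribution $o(\Delta^{-\alpha})$.

Add the four contributions and let $\eps\to0$.
\end{proof}

\section{The approach}\label{sec:approach}

This section is informal and is not used in the proofs. The exponent in \eqref{eq:return} can be read from Lemma~\ref{lem:rep}. A total population of order $n$ comes from initial values $l\approx r$ of order $\sqrt n$, and there are about $\sqrt n$ such values. The forward process then dies out with probability of order $n^{(1-\delta)/2}$. If $R$ is spread evenly over about $n$ integers, the result is
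$$
 \sqrt n\cdot n^{(1-\delta)/2}\cdot n^{-1}=n^{-\delta/2}.
$$
Diffusion approximation does not justify the last factor. We need smoothness of the law of $R$, with errors that are small compared with the probability of a rare event.

To obtain it, we bound a high derivative of the generating function of $R$ at every point $z$ of the unit disc. We cut the generations into blocks of length about $|1-z|^{-1/2}$ and condition on the population sizes at their endpoints. The block populations then become independent. In each block, with probability bounded below, either the process dies or it contains an independent critical Galton--Watson subpopulation that dies out inside the block. Such a subpopulation adds randomness to $R$ without changing the endpoints. The resulting cancellation is exponential in the number of blocks, and it can be combined with the small probability of the rare event.

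Several ingredients have a long history. Edge crossings were encoded by branching processes in \cite{KKS} for random walk in random environment, and in \cite{BS1,KZ08} for excited walks. T\'oth \cite{Toth} used two-sided representations like Lemma~\ref{lem:rep} to study self-interacting walks at geometric times. Peterson \cite{Pet15} used both branching processes and identified the diffusive scale of a slowdown. Conditioning on a sparse skeleton is a classical device in local limit theorems; see \cite{DT}. The Lyapunov functions of Section~\ref{sec:prel} are of Lamperti type \cite{Lam}, and related tail bounds are in \cite{KM,KZ14,Pet15}. We prove the versions we need, because they must be uniform in $h$ and $y$.

For $W_y$ we distinguish zero, one, and several large cycles of $V$, and control the small cycles by an exponential inequality. This is the usual big-jump scheme; see \cite{DDS,CD} for local versions for iid sums. Buraczewski and Dyszewski \cite{BD} applied it to the total population of the branching process associated with random walk in random environment.

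\section{Preliminaries}\label{sec:prel}

Let $Z_1$ be one of the variables \eqref{eq:four}, with drift $a$. For $h\ge M$, the increments $F(h+1)-F(h)$ are iid geometric variables with mean $1$ and variance $2$, independent of $F(M)$. The same holds for $H$. Conditioning on the first $M$ coins shows that $F(M)$ and $H(M)$ have exponential tails and means $M-\delta$ and $M+\delta$. Hence $\E Z_1=h+a$ for $h\ge M$, and for all $h\ge0$ and $p\ge2$,
\begin{equation}\label{eq:mom}
 \E(Z_1-h)^2=2h+O(1),\qquad \E|Z_1-h|^p\le C_p(1+h)^{p/2}.
\end{equation}
Put $g_s(h)=(1+h)^s$. For each real $s$, uniformly in $h\ge0$ and $t\ge1$,
\begin{align}
 \E(t+Z_1)^s&=(t+h)^s+O\big((t+h)^{s-1}\big),\label{eq:T1}\\
 \E g_s(Z_1)&=g_s(h)+s(s-1+a)g_{s-1}(h)+O\big(g_{s-3/2}(h)\big).\label{eq:T2}
\end{align}
To see this, use Taylor's formula on $\{|Z_1-h|\le(t+h)/2\}$, with $t=1$ for \eqref{eq:T2}. By \eqref{eq:mom}, the complement contributes less than any power of $t+h$.

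The coin sequence passes through the counts $(l,r)$ exactly when $H(l)\le r\le H(l+1)$. Thus
\begin{equation}\label{eq:B}
 \sum_rB(l,r)g(r)=\E\sum_{r=H(l)}^{H(l+1)}g(r)\quad(g\ge0),
 \qquad \sum_rB(l,r)g_s(r)\le C_sg_s(l).
\end{equation}
The inequality follows from the identity, the Cauchy--Schwarz inequality and \eqref{eq:T1}. For $l\ge M$ the measure $B(l,\cdot)$ has mass $2$. Its mass outside $\{|r-l|\le l^{3/4}\}$ decays faster than any power of $l$.

In the rest of this section, all bounds are uniform in $h$ and $y$. For either process, let $\tau_N$ be the minimum of its lifetime and the first time at which it is at least $N$.

\begin{lem}\label{lem:exit}
For each $h_0$, the expected number of visits of either process to $[0,h_0]$ during its lifetime is bounded. Moreover, $\E^y_h\sigma\le Ch$, and $\E^y_h\tau_N\le CN$ for $N\ge1$.
\end{lem}

\begin{proof}
By \eqref{eq:ell}, $V$ jumps from $[0,h_0]$ to $0$ with probability bounded below. For $U$, choose $h_1>h_0$ with $\chi(h_1)\le\chi(h_0)/2$. If $j<\sigma'$, then $U_{j+1}\ge H_{j+1}(1)$, which is at least $h_1$ with positive probability. From there, by monotonicity, the probability of ever entering $[0,h_0]$ is at most $\chi(h_1)/\chi(h_0)\le1/2$. So for both processes each visit is the last one with probability bounded below. This proves the first assertion.

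The mean increment of $V$ is bounded, and is at most $1-\delta<0$ from states $h\ge M$. Hence $0\le\E V_{\sigma\wedge t}\le h+C-(\delta-1)\E[\sigma\wedge t]$, which gives both bounds for $V$. For $U$ started below $N$, similarly,
$$
 \delta\,\E[\tau_N\wedge t]-C\le\E U_{\tau_N\wedge t}
 \le2N+\E[\tau_N\wedge t]\,\max_{h'<N}\E\big[H(h'+1);H(h'+1)>2N\big].
$$
The maximum tends to $0$ as $N\to\infty$, by \eqref{eq:mom}. This proves the bound for large $N$, and monotonicity in $N$ gives the rest.
\end{proof}

Let $\beta\in\{\delta,\delta+1\}$ and $g_\pm=g_\beta\pm g_{\beta-1/4}$. For the transition with drift $1-\beta$, formula \eqref{eq:T2} gives an $h_0$ such that
\begin{equation}\label{eq:lyap}
 \E g_+(Z_1)\le g_+(h)+C\1_{\{h\le h_0\}},\qquad
 \E g_-(Z_1)\ge g_-(h)-C\1_{\{h\le h_0\}}.
\end{equation}
Since $g_+$ is increasing, the first inequality with $\beta=\delta$ holds for both transitions of $V$.

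\begin{lem}\label{lem:tails}
Let $t\ge1$ be an integer, $k\ge\delta+1$ and $p>0$. Let $\beta=\delta$; if $y=0$, one may also take $\beta=\delta+1$. Then
\begin{gather}
 \P_h^y(\sigma>t)+\P^y_h(S>t^2)\le C(h/t)^\beta,\qquad
 \E^y_h[S^k;\sigma\le t]\le Ct^kh^\beta(h+t)^{k-\beta},\label{eq:V}\\
 \P^y_h(\sigma\le t)\le C(1+h/t)^{-p},\label{eq:early}\\
 \P^y_h(t<\sigma'<\infty)\le Ct^{1-\delta},\qquad
 \E^y_h[(S')^k;\sigma'\le t]\le Ct^k(h+t)^{k+1-\delta}.\label{eq:U}
\end{gather}
\end{lem}

\begin{proof}
Iterating \eqref{eq:T1} gives, for either process $Z$, stopped at its lifetime,
\begin{equation}\label{eq:iter}
 \E(t+Z_j)^s\le C_s(t+h)^s,\qquad j\le t,\ s\in\R .
\end{equation}
The choice $s=-p$ proves \eqref{eq:early}.

For \eqref{eq:V} we may assume $h\ge1$. By \eqref{eq:lyap} and Lemma~\ref{lem:exit},
\begin{equation}\label{eq:stop}
 \E g_\beta(V_\tau)\le Ch^\beta\qquad\text{for every stopping time }\tau\le\sigma .
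\end{equation}
By Lemma~\ref{lem:exit}, we can fix $\eps>0$ so that $\P^y_h(\tau_{\eps t}>t)\le2^{-\delta-2}$ for both processes, all $h,y$ and all $t\ge1/\eps$. The Markov property at time $t$ and \eqref{eq:stop} give
$$
 \P(\sigma>2t)\le\P\Big(\max_{j<\sigma}V_j\ge\eps t\Big)+2^{-\delta-2}\P(\sigma>t)
 \le C(h/t)^\beta+2^{-\beta-1}\P(\sigma>t).
$$
Iteration over dyadic $t$ proves the bound on $\P(\sigma>t)$. Likewise, $\varpi(t)=\sup_{h,y}\P^y_h(t<\sigma'<\infty)$ satisfies
$$
 \varpi(2t)\le\chi(\lceil\eps t\rceil)+2^{-\delta-2}\varpi(t),
$$
according as $\tau_{\eps t}\le t$ or not. Hence $\varpi(t)\le Ct^{1-\delta}$.

Put $I_s(j)=\E[g_s(V_j);j<\sigma]$. We have $I_\beta(j)\le Ch^\beta$ by \eqref{eq:stop}, and $I_s(j+1)\le I_s(j)+CI_{s-1}(j)$ by \eqref{eq:T1}. Induction gives $I_s(j)\le Ch^\beta(h+j)^{s-\beta}$ for $s=\beta,\beta+1,\dots$. H\"older's inequality extends this to all $s\ge\beta$. Now
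$$
 \E[S^k;\sigma\le t]\le t^{k-1}\sum_{j<t}I_k(j)
$$
gives the moment bound in \eqref{eq:V}. The bound on $\P(S>t^2)$ follows by Markov's inequality if $h\le t$, and is trivial otherwise. Finally,
$$
 \E[(S')^k;\sigma'\le t]\le t^{k-1}\sum_{j<t}\E[U_j^k\chi(U_j)],
$$
and we apply Lemma~\ref{lem:kz}(i) and \eqref{eq:iter}.
\end{proof}

\section{Proof of Theorem~\ref{thm:Q}}\label{sec:proofQ}

Fix an integer $k>\delta+2$. Write $\E_{l,r}$ for expectation under $\P_l^{x^+}\otimes\P_r^{x^-}$. The following proposition is the central estimate. Its proof, in Section~\ref{sec:fourier}, uses only Lemma~\ref{lem:kz} and Section~\ref{sec:prel}.

\begin{prop}\label{prop:fourier}
There are constants $\eta,c,C>0$ with the following property. For each complex $z$ with $|z|<1$ there is an integer $\ell$, with $c\le\ell\,|1-z|^{1/2}\le C$, such that for all $x$, $l$ and $1\le y\le\infty$,
\begin{align}
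 \sum_rB(l,r)\sum_{d,d'}e^{\eta(d+d')/\ell}\,\big|\E_{l,r}[R^kz^R;\sigma=d,\sigma'=d']\big|
 &\le C\ell^{2k+1-\delta}(1+l/\ell)^{-2},\label{eq:F1}\\
 \sum_de^{\eta d/\ell}\,\big|\E^y_0[S_+^kz^{S_+};\sigma_+=d]\big|&\le C\ell^{2k-\delta}.\label{eq:F2}
\end{align}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
{\sc Step 1. Regularity.} Let $z=e^{-1/m+is}$ with $|s|\le\pi$. Then $|1-z|\asymp m^{-1}+|s|$, so $\ell\le C\sqrt m$. Summing \eqref{eq:F1} over $l$ gives
$$
 \sum_{\mathbf d}e^{c|\mathbf d|/\sqrt m}\Big|\sum_jj^kq_x(j,\mathbf d)z^j\Big|
 \le C(m^{-1}+|s|)^{-(k+1-\alpha)}.
$$
Apply Cauchy's coefficient formula on this circle to the inner power series, and to its product with $1-z$. We obtain
\begin{align*}
 \sum_{\mathbf d}e^{c|\mathbf d|/\sqrt m}\,m^kq_x(m,\mathbf d)&\le Cm^{k-\alpha},\\
 \sum_{\mathbf d}e^{c|\mathbf d|/\sqrt m}\,\big|(m+1)^kq_x(m+1,\mathbf d)-m^kq_x(m,\mathbf d)\big|&\le Cm^{k-\alpha-1}.
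\end{align*}
Since $(m+1)^k-m^k\le Cm^{k-1}$, these imply \eqref{eq:reg} with $\lambda=\alpha$. The same argument applied to \eqref{eq:F2} gives $\lambda=\alpha+1$ for $f_y$; here we use $k-\alpha>2$. This proves (i).

{\sc Step 2. Fixed initial values.} Put $N=\sqrt{2m}$, and let $(x,b)/N\to(u,w)$. Suppose that $l/N$ and $r/N$ tend to $h>0$. Let $Y,Y'$ be as in \eqref{eq:Lambda}.

By Lemma~\ref{lem:kz}(ii) and the Markov property at time $x^+$, the rescaled process $V$ converges to $Y$ until it enters $[0,\eps]$. By \eqref{eq:V}, the remaining part of $S$ exceeds $\eps N^2$ with probability at most $C\eps^{\delta/2}$. Letting $\eps\to0$, we get
\begin{equation}\label{eq:convV}
 S/m\Rightarrow2\int Y .
\end{equation}

We claim that for every bounded continuous function $\Xi$,
\begin{equation}\label{eq:convU}
 N^{\delta-1}\E_r^{x^-}\big[\Xi(S'/m,\sigma'/N);\sigma'<\infty\big]
 \to c_\chi\E_h\Big[(Y'_{u^-})^{1-\delta}\,\Xi\Big(2\int Y',\zeta'\Big)\Big].
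\end{equation}
Up to time $y=x^-$, the rescaled process $U$ converges to the diffusion with drift $1+\delta$, which stays positive. Given this part of the path, extinction has probability $\chi(U_y)$. The subsequent path, conditioned on extinction, is described by Lemma~\ref{lem:kz}(iii). So \eqref{eq:convU} follows once $N^{\delta-1}\chi(U_y)$ is shown to be uniformly integrable.

Take $s=1/2-\delta$. By \eqref{eq:T2}, the function $g_s$ is superharmonic for the transition with drift $1+\delta$ outside some interval $[0,h_0]$. If $\tau$ is the entrance time to this interval, optional stopping gives
$$
 \E g_s(U_y)\le\E g_s(U_{y\wedge\tau})+\P(\tau\le y)\le Cg_s(r).
$$
Thus $N^{\delta-1}\chi(U_y)$ is bounded in $L^p$ with $p=(\delta-\frac12)/(\delta-1)>1$. This proves \eqref{eq:convU}.

{\sc Step 3. Summation and the local limit.} Let $\Phi$ be continuous with compact support in $(0,\infty)$, and set
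$$
 J_m(l)=N^{\delta-1}\sum_rB(l,r)\,\E_{l,r}[\Phi(R/m);\ \sigma'\le b,\ \sigma'<\infty].
$$
The law of $\zeta'$ has no atoms, by \eqref{eq:gamma}. Step 2 and the remarks after \eqref{eq:B} therefore show that
$$
 J_m(\lfloor hN\rfloor)\to2c_\chi\E_h\Big[(Y'_{u^-})^{1-\delta}\,\Phi\Big(2\int(Y+Y')\Big);\ \zeta'\le w\Big].
$$
Since $|\Phi(t)|\le C_\Phi t^ke^{-t}$, inequality \eqref{eq:F1} at $z=e^{-1/m}$ gives $|J_m(l)|\le C_\Phi(1+l/N)^{-2}$. By dominated convergence and \eqref{eq:K},
\begin{equation}\label{eq:vague}
 N^{\delta-2}\,\Q_x[\Phi(R/m);\sigma'\le b]=\frac1N\sum_lJ_m(l)\to K\int\Phi\,d\Lambda_{u,w}.
\end{equation}

Consider the functions $t\mapsto N^\delta\Q_x(R=\lfloor tm\rfloor,\sigma'\le b)$. By Step 1, on compact subsets of $(0,\infty)$ they are uniformly bounded, and their increments are $O(|t-t'|+1/m)$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence that converges locally uniformly to a continuous function. By \eqref{eq:vague} and $N^2=2m$, the limit is a density of $2K\Lambda_{u,w}$. Evaluating at $t=1$ gives the convergence in (ii). It holds along every sequence with $(x,b)/N\to(u,w)$, so a diagonal argument shows that $\phi$ is continuous.

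{\sc Step 4. Values of $\phi$.} Let $w=\infty$ and $u\in\{0,\infty\}$. By \eqref{eq:gamma}, $2\int(Y+Y')$ has the law of $\frac12h^2(G_{s_1}^{-1}+G_{s_2}^{-1})$, with independent gamma variables. Here $s_2=\alpha-\frac12$, while $s_1=\alpha$ for $u=\infty$ and $s_1=\alpha+\frac12$ for $u=0$. For $\lambda>0$,
\begin{equation}\label{eq:subst}
 \int_0^\infty h^{1-\delta}\Phi(\lambda h^2)\,dh=\tfrac12\lambda^{\alpha-1}\int_0^\infty t^{-\alpha}\Phi(t)\,dt .
\end{equation}
With $s=\alpha-1$, it follows that
\begin{align*}
 \phi(u)&=\frac{\Gamma(\alpha)}{\delta-1}\,\E\big[(G_{s_1}+G_{s_2})^sG_{s_1}^{-s}G_{s_2}^{-s}\big]\\
 &=\frac{\Gamma(\alpha)}{\delta-1}\cdot\frac{\Gamma(s_1-s)\Gamma(s_2-s)}{\Gamma(s_1)\Gamma(s_2)}\cdot
 \frac{\Gamma(s_1+s_2-s)}{\Gamma(s_1+s_2-2s)}.
\end{align*}
Substitution gives $\phi(\infty)=1$ and the stated value of $\phi(0)$.

Suppose that $-w<u\le0$. By \eqref{eq:gamma}, the density of $2\int Y$ is bounded below on $[1/4,2]$, uniformly in $h\in[1,2]$. The independent event $\{2\int Y'\le1/2,\ \zeta'\le w\}$ has positive probability: $Y'$ can move quickly to a small level, stay small until time $u^-$, and be absorbed shortly afterwards. Hence the density of $\Lambda_{u,w}$ is bounded below near $1$. For $u>0$ and $w=\infty$, interchange the roles of $Y$ and $Y'$. This proves (iii).

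{\sc Step 5. One cycle.} Let $\delta>2$, and let $\Phi$ be smooth with compact support in $(0,\infty)$. The expected number of visits to $h$ during a cycle is $\bar\sigma\nu(h)$. Telescoping along the cycle gives
$$
 \E_0^\infty\Phi(S_+/m)=\bar\sigma\sum_{h\ge1}\nu(h)\,\E_h^\infty\big[\Phi(S/m)-\Phi((S-h)/m)\big].
$$
By \eqref{eq:V}, the last expectation is at most $C_\Phi hN^{-2}\min(1,(h/N)^\delta)$ in absolute value. By \eqref{eq:nu}, the terms with $h\notin[\eps N,N/\eps]$ therefore contribute $O((\eps^2+\eps^{\delta-2})N^{-\delta})$. The measures $N^{\delta-1}\nu(N\,\cdot)$ converge vaguely on $(0,\infty)$ to $c_\chi(\delta-1)h^{-\delta}dh$. Using \eqref{eq:convV}, \eqref{eq:subst} and $\E G_\alpha^{1-\alpha}=1/\Gamma(\alpha)$, we obtain
\begin{align*}
 N^\delta\,\E_0^\infty\Phi(S_+/m)&\to2\bar\sigma c_\chi(\delta-1)\int_0^\infty h^{1-\delta}\,\E\,\Phi'\Big(\frac{h^2}{2G_\alpha}\Big)dh\\
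 &=\bar\sigma K\int_0^\infty t^{-\alpha}\Phi'(t)\,dt
 =\alpha\bar\sigma K\int_0^\infty t^{-\alpha-1}\Phi(t)\,dt .
\end{align*}
As in Step 3, the regularity of $f_\infty$ turns this into $mN^\delta\,\P^\infty_0(S_+=m)\to\alpha\bar\sigma K$. This is (iv).
\end{proof}

\section{Large values of $W_y$}\label{sec:W}

We prove the three parts of Theorem~\ref{thm:W} in turn. Under $\P^y_0$, a cycle starts at each time $i<y$ with $V_i=0$ and lasts until the next zero. Its size is the sum of $V$ over the cycle. Thus $W_y$ is the sum of the sizes of at most $y$ cycles.

Using the same coins, let $(S^{(j)},\sigma^{(j)})_{j\ge1}$ be the iid sizes and lengths of the cycles of the process with $y=\infty$. The cycles of $W_y$ coincide with the first few of these, except that the last one may be smaller. We have $\sigma^{(j)}\le S^{(j)}+1$ and, by Theorem~\ref{thm:Q}(i), $\P(S^{(j)}>t)\le Ct^{-\alpha}$.

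We will repeatedly single out one cycle. The probability that $W_y=m$ and that a cycle of length $d$ starts at $i<y$ is
\begin{equation}\label{eq:mark}
 \E\big[f_{y-i}(m-W'-W'',d);\ V_i=0\big].
\end{equation}
Here $W'$ is a copy of $W_i$, and the event $\{V_i=0\}$ refers to this copy. The variable $W''$ is an independent copy of $W_{(y-i-d)^+}$. They represent the earlier and the later cycles, so restrictions on those cycles may be inserted in \eqref{eq:mark}.

\subsection{A local upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:W}(i)]
The first assertion follows from $\E[S^{(1)}\wedge m]\le Cm/\kappa_m$. Choose $c$ so that $y\le c\kappa_m$ implies $y\,\E[S^{(1)}\wedge m]\le m/16$. Since $e^s\le1+2s$ on $[0,1]$, for $y'\le y$ and $t\le m$ we have
\begin{align*}
 \P(W_{y'}\ge m/4,\text{ all cycles have size}\le t)
 &\le\P\Big(\sum_{j\le y}(S^{(j)}\wedge t)\ge m/4\Big)\\
 &\le\exp\Big(-\frac m{4t}+\frac{2y\,\E[S^{(1)}\wedge t]}t\Big)\le e^{-m/(8t)}.
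\end{align*}
On $\{W_y=m\}$, the largest cycle has size in $(t/2,t]$ for some $t=2^{-j}m\ge1$. If $j\ge1$, then the earlier cycles or the later cycles have total size at least $m/4$. Sum \eqref{eq:mark} over $i$ and $d$, and apply \eqref{eq:R2} to $f_{y-i}$. This gives
$$
 \P(W_y=m)\le Cy\sum_{j\ge0}(2^{-j}m)^{-\alpha-1}e^{-2^j/8}\le Cym^{-\alpha-1}.\qedhere
$$
\end{proof}

\subsection{One large cycle}

\begin{proof}[Proof of Theorem~\ref{thm:W}(ii)]
Choose $p$ with $1/\gamma<p<\min(\alpha,2)$. Then choose $\eps>0$ so small that
$$
 (1-\eps)p>1/\gamma,\qquad \alpha-\eps(2\alpha+1)>1/\gamma .
$$
For $D\ge y^\gamma$ put $t=D^{1-\eps}$, so that $y\le t^p$. Call a cycle large if its size exceeds $t$. For $y'\le y$, call a realization of $W_{y'}$ typical if it has no large cycle and $|W_{y'}-\mu y'|\le D^{1-\eps/2}$.

{\sc Step 1. No large cycle.} The variables $S^{(j)}-\mu\sigma^{(j)}$ are centred and have a finite $p$th moment. Their truncations $\vartheta_j=(S^{(j)}-\mu\sigma^{(j)})\1_{\{S^{(j)}\le t\}}$ therefore satisfy
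$$
 |\vartheta_j|\le Ct,\qquad y\,|\E\vartheta_j|\le Ct,\qquad y\,\E\vartheta_j^2\le Ct^2 .
$$
If $W_{y'}$ has no large cycle, then its last cycle has size at most $t$ and length at most $t+1$. So $W_{y'}-\mu y'$ differs by at most $Ct$ from a partial sum of $\vartheta_1,\dots,\vartheta_y$. The maximal form of Bernstein's inequality gives
\begin{equation}\label{eq:bern}
 \max_{y'\le y}\P(W_{y'}\text{ has no large cycle and is not typical})\le Ce^{-cD^{\eps/2}}.
\end{equation}
The probability of a large cycle is at most $Cyt^{-\alpha}\to0$. Hence $W_{y'}$ is typical with probability tending to $1$, uniformly in $y'\le y$. Taking $D=y^\gamma$ proves the first assertion. Moreover, \eqref{eq:bern} shows that realizations with no large cycle contribute $o(yD^{-\alpha-1})$ to $\P(W_y=m)$.

{\sc Step 2. At least two large cycles.} Single out the first large cycle in \eqref{eq:mark}. Then $W''$ contains another one. By \eqref{eq:R2}, the contribution is at most
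$$
 Cy\,t^{-\alpha-1}\cdot y\,t^{-\alpha}
 \le CyD^{-\alpha-1}D^{1/\gamma-\alpha+\eps(2\alpha+1)}=o(yD^{-\alpha-1}).
$$

{\sc Step 3. Exactly one large cycle.} Single out this cycle. By \eqref{eq:bern} and \eqref{eq:R2}, we may restrict \eqref{eq:mark} to typical $W'$ and $W''$. The size of the large cycle is then
$$
 m-W'-W''=D+\mu\min(d,y-i)+o(D)\ge D/2>t .
$$
Since $D=o(y^2)$, we can choose $L$ with $\sqrt D\ll L\ll\min(y,D)$. By \eqref{eq:R2}, the terms with $d>L$ or $i>y-L$ contribute at most
$$
 C\big(y\sqrt D/L+L\big)D^{-\alpha-1}=o(yD^{-\alpha-1}).
$$
In the other terms $f_{y-i}(\cdot,d)=f_\infty(\cdot,d)$, and the size is $D+o(D)$. By \eqref{eq:R1} and \eqref{eq:R2}, their sum is
$$
 \P_0^\infty(S_+=\lfloor D\rfloor)\sum_{i\le y-L}\P^\infty_0(V_i=0)+o(yD^{-\alpha-1}).
$$
By the elementary renewal theorem, the sum over $i$ is asymptotic to $y/\bar\sigma$. Theorem~\ref{thm:Q}(iv) completes the proof.
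\end{proof}

\subsection{A short period of immigration}

\begin{proof}[Proof of Theorem~\ref{thm:W}(iii)]
Put $\beta=\delta+1$ and $N=\sqrt{2m}$.

{\sc Step 1. The process without immigration.} We show that if $h\to\infty$ and $h/N\to0$, then
\begin{equation}\label{eq:noimm}
 \P_h^0(S>m)\sim\frac{(h/N)^\beta}{2^{\beta/2}\,\Gamma(1+\beta/2)}.
\end{equation}
Fix a small $\eps>0$ and let $\tau=\tau_{\eps N}$. Since $\E\tau\le CN$, the moment bounds \eqref{eq:mom} give
$$
 \E[V_\tau^\beta;\ V_\tau>\eps N+N^{3/4}]=o(1).
$$
In particular, optional stopping applies to both inequalities in \eqref{eq:lyap}. By Lemma~\ref{lem:exit}, the error terms there contribute $O(1)$. Hence
$$
 \P(V_\tau>0)\sim\Big(\frac h{\eps N}\Big)^\beta,
$$
and conditionally on this event $V_\tau/N\to\eps$ in probability.

By \eqref{eq:V}, Lemma~\ref{lem:exit} and the Markov property, $\P(\tau>2N)\le C\eps(h/N)^\beta$. On $\{\tau\le2N\}$, the population before time $\tau$ is at most $4\eps m$. Given $V_\tau>0$, the population from time $\tau$ on, divided by $m$, converges in law to $\eps^2/(2G_{\beta/2})$, by \eqref{eq:convV} and \eqref{eq:gamma}. So all limit points of $(N/h)^\beta\P^0_h(S>m)$ lie between
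$$
 \eps^{-\beta}\,\P\Big(G_{\beta/2}<\frac{\eps^2}2\Big)
 \quad\text{and}\quad
 \eps^{-\beta}\,\P\Big(G_{\beta/2}<\frac{\eps^2}{2(1-4\eps)}\Big)+C\eps .
$$
Letting $\eps\to0$ proves \eqref{eq:noimm}.

{\sc Step 2. The population at time $y$.} Work under $\P^y_0$. Inequality \eqref{eq:lyap} with exponent $\delta$ gives $\E g_\delta(V_j)\le Cy$ for $j\le y$. Applying \eqref{eq:T1} twice yields
\begin{equation}\label{eq:Vy}
 \E V_j^{\beta}\le Cy^2,\qquad \E V_j^{\beta+1}\le Cy^3,\qquad j\le y .
\end{equation}
By \eqref{eq:dual}, $\P(V_y\ge l)\le\chi(l)$. Together with \eqref{eq:Vy}, this gives
\begin{equation}\label{eq:UI}
 \E\big[V_y^\beta;\ V_y\notin[\eps y,y/\eps]\big]\le C\eps y^2 .
\end{equation}
By \eqref{eq:dual}, Lemma~\ref{lem:kz} and \eqref{eq:gamma}, for each $s>0$,
$$
 y^{\delta-1}\P(V_y\ge sy)\to c_\chi s^{1-\delta}\,\P(G_{\delta-1}\ge s).
$$
Consequently
\begin{equation}\label{eq:Vmom}
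 \E V_y^\beta\sim\beta c_\chi y^2\int_0^\infty s\,\P(G_{\delta-1}\ge s)\,ds
 =\tfrac12c_\chi(\delta+1)\delta(\delta-1)\,y^2 .
\end{equation}

{\sc Step 3. Conclusion.} Condition on $V_y$. Use \eqref{eq:noimm} for $V_y\in[\eps y,y/\eps]$, and use \eqref{eq:V} and \eqref{eq:UI} otherwise. With \eqref{eq:Vmom} and \eqref{eq:K}, we obtain
$$
 \P\Big(\sum_{j\ge y}V_j>m\Big)\sim\frac{N^{-\beta}\,\E V_y^\beta}{2^{\beta/2}\Gamma(1+\beta/2)}
 \sim\frac{K\,\Gamma(\alpha+1)}{\sqrt2\,\Gamma(\alpha+\frac12)}\,y^2N^{-\beta}.
$$
The earlier generations are negligible. Indeed, by \eqref{eq:Vy} and Minkowski's inequality, for each $\eps>0$,
$$
 \P\Big(\sum_{j<y}V_j>\eps m\Big)\le C_\eps\,y^{\beta+2}N^{-2\beta}=o(y^2N^{-\beta}).\qedhere
$$
\end{proof}

\section{Proof of Proposition~\ref{prop:fourier}}\label{sec:fourier}

In this section $Z$ denotes either $V$ or $U$, $\varsigma$ its lifetime, and $\Sigma$ its total population. Given $z$ with $|z|<1$, put
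$$
 N=M+\lceil|1-z|^{-1/2}\rceil,\qquad \ell=C_0N .
$$
By Lemma~\ref{lem:exit}, we can choose the integer $C_0$, independently of $z$, so that $\P^y_h(\tau_{2N}\le\ell-N)\ge1/2$ for all $h$ and $y$. We first prove that there is cancellation within one block.

\begin{lem}\label{lem:block}
There is $\rho\in(0,1)$, independent of $z$, such that for all $h$, and for $y=0$ or $y\ge\ell$,
$$
 \sum_{h'}\big|\E^y_h\big[z^{Z_0+\dots+Z_{\ell-1}};\ Z_\ell=h',\ \varsigma>\ell\big]\big|\le\rho^2 .
$$
\end{lem}

\begin{proof}
The same transition from \eqref{eq:four} is used in all $\ell$ steps. It suffices to find $c_1>0$ such that, for this transition and all $h\ge2N$,
\begin{equation}\label{eq:short}
 \sum_{h'}\big|\E_h\big[z^{Z_0+\dots+Z_{N-1}};\ Z_N=h',\ \varsigma>N\big]\big|\le1-c_1 .
\end{equation}
Indeed, on $\{\tau_{2N}\le\ell-N\}$ either the process has died, or \eqref{eq:short} applies to the $N$ steps following $\tau_{2N}$. The other steps cannot increase the sum of absolute values. So the lemma holds with $\rho^2=1-c_1/2$.

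Let $\widetilde Z$ start at $h-N\ge N$ and use the same coins as $Z$. Put
$$
 J=Z-\widetilde Z,\qquad \mathcal E=\{\widetilde Z_j\ge M\text{ for all }j\le N\}.
$$
We have $\P(\mathcal E)\ge c$. For large $N$ this follows from monotonicity and Lemma~\ref{lem:kz}(ii), and for each fixed $N$ it follows from monotonicity and \eqref{eq:ell}.

Above level $M$, the increments of $F$ and $H$ are independent geometric variables. Hence, conditionally on any path of $\widetilde Z$ in $\mathcal E$, the process $(J_j)_{j\le N}$ is a Galton--Watson process with $J_0=N$ and offspring generating function $1/(2-s)$. For such a process started from one individual, let
$$
 \psi_j(z)=\E\big[z^{J_0+\dots+J_{j-1}};\ J_j=0\big].
$$
On $\mathcal E\cap\{J_N=0\}$ we have $Z_N=\widetilde Z_N$ and $\varsigma>N$. Splitting according to this event bounds the left-hand side of \eqref{eq:short} by
$$
 1-\P(\mathcal E)\big(\psi_N(1)^N-|\psi_N(z)|^N\big).
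$$

It remains to bound the difference in brackets away from $0$. If $z$ stays away from $1$, then $N\ge2$ takes finitely many values. The series $\psi_N(z)=z/2+z^2/8+\cdots$ has nonnegative coefficients. So $|\psi_N(z)|<\psi_N(1)$ on the closed unit disc without the point $1$, and compactness gives the bound.

Now let $z\to1$. The recursion $\psi_0=0$, $\psi_{j+1}=z/(2-\psi_j)$ gives $\psi_j(1)=j/(j+1)$ and
$$
 \psi_j(z)=1-\sqrt{1-z}\,\coth\big((j+1)\operatorname{artanh}\sqrt{1-z}\big).
$$
Along a subsequence, $N\sqrt{1-z}\to\lambda$, where $|\lambda|=1$ and $\operatorname{Re}\lambda^2\ge0$. Then $\psi_N(1)^N\to e^{-1}$ and $\psi_N(z)^N\to e^{-\lambda\coth\lambda}$. Finally,
$$
 \operatorname{Re}(\lambda\coth\lambda)=1+2\sum_{j\ge1}\operatorname{Re}\frac{\lambda^2}{\lambda^2+\pi^2j^2}>1,
$$
because every term of the sum is positive. So the difference cannot tend to $0$ along any sequence of points $z$.
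\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fourier}]
{\sc Step 1. Conditioning on the endpoints of the blocks.} Let $t_0=0$, and let $t_1<t_2<\cdots$ be the positive integers congruent to $y$ modulo $\ell$. For $y=\infty$, take $t_i=i\ell$. Lemma~\ref{lem:block} applies to each block $[t_i,t_{i+1}]$ with $i\ge1$.

At time $\varsigma$, send the process to a cemetery state that records $\varsigma$. The result is a time-inhomogeneous Markov chain. Denote its filtration by $(\cF_t)$, and let $\cG$ be generated by its values at $t_0,t_1,\dots$. Then $\varsigma$ is $\cG$-measurable. The block populations
$$
 \Sigma_i=\sum_{t_i\le j<t_{i+1}\wedge\varsigma}Z_j
$$
are conditionally independent given $\cG$. Moreover, $\varphi_i=\E[z^{\Sigma_i}\mid\cG]$ depends only on the states at $t_i$ and $t_{i+1}$.

Call block $i\ge1$ good if $\varsigma>t_{i+1}$ and $|\varphi_i|\le\rho$. Let $\cN$ be the number of good blocks. For an integer $s\ge0$, expand $\Sigma^s=(\sum_i\Sigma_i)^s$. Each monomial involves at most $s$ blocks. In the conditional expectation of its product with $z^\Sigma$, every other block contributes the factor $\varphi_i$. Hence, on $\{\varsigma<\infty\}$,
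$$
 \big|\E[\Sigma^sz^\Sigma\mid\cG]\big|\le\rho^{\cN-s}\,\E[\Sigma^s\mid\cG].
$$
With $\Theta=\rho^{\cN}e^{\eta\varsigma/\ell}\1_{\{\varsigma<\infty\}}$, this gives
\begin{equation}\label{eq:skel}
 \sum_de^{\eta d/\ell}\,\big|\E[\Sigma^sz^\Sigma;\varsigma=d]\big|\le\rho^{-s}\,\E[\Sigma^s\Theta].
\end{equation}

Lemma~\ref{lem:block} says that $\E[\,|\varphi_i|\1_{\{\varsigma>t_{i+1}\}}\mid\cF_{t_i}]\le\rho^2$. So the conditional probability that $\varsigma>t_{i+1}$ and block $i$ is not good is at most $\rho$. Therefore
\begin{equation}\label{eq:theta}
 \E\big[\rho^{\1\{i\text{ is good}\}}\1_{\{\varsigma>t_{i+1}\}}\bigm|\cF_{t_i}\big]\le\theta:=1-(1-\rho)^2 .
\end{equation}
Fix $\eta>0$ with $e^\eta\theta^{1/3}<1$. Put $A_0=\{\varsigma\le\ell\}$ and $A_j=\{j\ell<\varsigma\le(j+1)\ell\}$ for $j\ge1$. On $A_j$ we have $\Theta\le e^{\eta(j+1)}\rho^{\cN}$.

{\sc Step 2. The backward process.} We show that for every $p>0$,
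\begin{equation}\label{eq:ThetaV}
 \E^y_h\Theta\le C(1+h/\ell)^{-p},\qquad
 \E^y_h[S^k\Theta]\le C\ell^{2k}(h/\ell)^\delta(1+h/\ell)^{-p}.
\end{equation}
The interval $[\ell,j\ell]$ contains at least $j-2$ full blocks. Iterating \eqref{eq:theta} over them and using \eqref{eq:V}, we get
\begin{equation}\label{eq:AjV}
 \E[\rho^{\cN};A_j]\le\theta^{j-2}\,\P(\sigma>\ell)\le C\theta^j\min\big(1,(h/\ell)^\delta\big),\qquad j\ge1 .
\end{equation}

Suppose first that $h\le\ell$. The first bound in \eqref{eq:ThetaV} follows by summing \eqref{eq:AjV}. By \eqref{eq:V}, $\E[S^k;A_0]\le C\ell^{2k}(h/\ell)^\delta$. For $j\ge1$, the Cauchy--Schwarz inequality, \eqref{eq:V} and \eqref{eq:AjV} give
$$
 \E[S^k\rho^{\cN};A_j]\le\E[S^{2k};A_j]^{1/2}\,\E[\rho^{\cN};A_j]^{1/2}
 \le C\big((j+1)\ell\big)^{2k}\theta^{j/2}(h/\ell)^\delta .
$$
Multiplying by $e^{\eta(j+1)}$ and summing proves the second bound.

Now suppose that $h>\ell$. Let $s\in\{0,k\}$, $j\ge0$ and $t=(j+1)\ell$. By H\"older's inequality, \eqref{eq:V}, \eqref{eq:early} and \eqref{eq:AjV},
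\begin{align*}
 \E[S^s\rho^{\cN};A_j]&\le\E[S^{3s};A_j]^{1/3}\,\E[\rho^{\cN};A_j]^{1/3}\,\P(\sigma\le t)^{1/3}\\
 &\le C\big(t(h+t)\big)^s\,\theta^{j/3}\,(t/h)^{p+s}
 \le C\ell^{2s}(\ell/h)^p(j+1)^{p+3s}\theta^{j/3}.
\end{align*}
Summing as before completes the proof of \eqref{eq:ThetaV}.

{\sc Step 3. The forward process.} Denote the variable $\Theta$ of the process $U$ by $\Theta'$. We show that
\begin{equation}\label{eq:ThetaU}
 \E^y_h\Theta'\le C\big((1+h)^{1-\delta}+\ell^{1-\delta}\big),\qquad
 \E^y_h[(S')^k\Theta']\le C\ell^{2k+1-\delta}(1+h/\ell)^k .
\end{equation}
For $j\ge1$, apply the Markov property at time $(j-1)\ell$ and the first bound in \eqref{eq:U}. Then iterate \eqref{eq:theta} over the blocks completed by that time. This gives
$$
 \E[\rho^{\cN};A_j]\le C\theta^j\ell^{1-\delta}.
$$
Since $\P(A_0)\le\chi(h)$, the first bound in \eqref{eq:ThetaU} follows. For the second, the term $j=0$ is covered by \eqref{eq:U}. For $j\ge1$ and $t=(j+1)\ell$, the Cauchy--Schwarz inequality gives
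$$
 \E[(S')^k\rho^{\cN};A_j]\le C\big(t^{2k}(h+t)^{2k}\ell^{1-\delta}\big)^{1/2}\big(\theta^j\ell^{1-\delta}\big)^{1/2}.
$$
Again we multiply by $e^{\eta(j+1)}$ and sum.

{\sc Step 4. Conclusion.} Expand $R^k=(S+S')^k$, use the independence of the two processes, and apply \eqref{eq:skel} to each of them. The sum over $d,d'$ in \eqref{eq:F1} is then at most
$$
 \rho^{-k}\,\E_{l,r}[(S+S')^k\Theta\Theta']
 \le C\big(\E_l[S^k\Theta]\,\E_r\Theta'+\E_l\Theta\;\E_r[(S')^k\Theta']\big).
$$
Insert \eqref{eq:ThetaV} and \eqref{eq:ThetaU}, and sum over $r$ using \eqref{eq:B}. The left-hand side of \eqref{eq:F1} is at most
$$
 C\ell^{2k}(1+l/\ell)^{-p}\Big[(l/\ell)^\delta\big((1+l)^{1-\delta}+\ell^{1-\delta}\big)+\ell^{1-\delta}(1+l/\ell)^k\Big].
$$
Since $(l/\ell)^\delta(1+l)^{1-\delta}\le\ell^{1-\delta}\,l/\ell$, the choice $p=k+2$ gives \eqref{eq:F1}.

For \eqref{eq:F2}, condition on $V_1=h$. Then $(S_+,\sigma_+-1)$ has the law of $(S,\sigma)$ under $\P_h^{y-1}$. By \eqref{eq:skel} and \eqref{eq:ThetaV}, the left-hand side of \eqref{eq:F2} is at most $C\ell^{2k-\delta}\,\E[F(1)^\delta]$, and this moment is finite.
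\end{proof}

\begin{thebibliography}{99}

\bibitem{ABO} G.~Amir, N.~Berger and T.~Orenshtein, Zero-one law for directional transience of one dimensional excited random walks, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016), 47--57.

\bibitem{BS1} A.-L.~Basdevant and A.~Singh, On the speed of a cookie random walk, \emph{Probab. Theory Related Fields} 141 (2008), 625--645.

\bibitem{BS2} A.-L.~Basdevant and A.~Singh, Rate of growth of a transient cookie random walk, \emph{Electron. J. Probab.} 13 (2008), 811--851.

\bibitem{BW} I.~Benjamini and D.~B.~Wilson, Excited random walk, \emph{Electron. Commun. Probab.} 8 (2003), 86--92.

\bibitem{BD} D.~Buraczewski and P.~Dyszewski, Precise large deviations for random walk in random environment, \emph{Electron. J. Probab.} 23 (2018).

\bibitem{CD} F.~Caravenna and R.~Doney, Local large deviations and the strong renewal theorem, \emph{Electron. J. Probab.} 24 (2019).

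\bibitem{DDS} D.~Denisov, A.~B.~Dieker and V.~Shneer, Large deviations for random walks under subexponentiality: the big-jump domain, \emph{Ann. Probab.} 36 (2008), 1946--1991.

\bibitem{DT} R.~L.~Dobrushin and B.~Tirozzi, The central limit theorem and the problem of equivalence of ensembles, \emph{Comm. Math. Phys.} 54 (1977), 173--192.

\bibitem{GY} A.~G\"oing-Jaeschke and M.~Yor, A survey and some generalizations of Bessel processes, \emph{Bernoulli} 9 (2003), 313--349.

\bibitem{KKS} H.~Kesten, M.~V.~Kozlov and F.~Spitzer, A limit law for random walk in a random environment, \emph{Compositio Math.} 30 (1975), 145--168.

\bibitem{KM} E.~Kosygina and T.~Mountford, Limit laws of transient excited random walks on integers, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47 (2011), 575--600.

\bibitem{KZ08} E.~Kosygina and M.~P.~W.~Zerner, Positively and negatively excited random walks on integers, with branching processes, \emph{Electron. J. Probab.} 13 (2008), 1952--1979.

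\bibitem{KZ13} E.~Kosygina and M.~P.~W.~Zerner, Excited random walks: results, methods, open problems, \emph{Bull. Inst. Math. Acad. Sin. (N.S.)} 8 (2013), 105--157.

\bibitem{KZ14} E.~Kosygina and M.~P.~W.~Zerner, Excursions of excited random walks on integers, \emph{Electron. J. Probab.} 19 (2014), no.~25. Statements are numbered as in arXiv:1307.6830.

\bibitem{Lam} J.~Lamperti, Criteria for the recurrence or transience of stochastic process.~I, \emph{J. Math. Anal. Appl.} 1 (1960), 314--330.

\bibitem{Pet12} J.~Peterson, Large deviations and slowdown asymptotics for one-dimensional excited random walks, \emph{Electron. J. Probab.} 17 (2012), no.~48.

\bibitem{Pet15} J.~Peterson, Extreme slowdowns for one-dimensional excited random walks, \emph{Stochastic Process. Appl.} 125 (2015), 458--481.

\bibitem{Toth} B.~T\'oth, Generalized Ray--Knight theory and limit theorems for self-interacting random walks on $\Z^1$, \emph{Ann. Probab.} 24 (1996), 1324--1367.

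\bibitem{Zer} M.~P.~W.~Zerner, Multi-excited random walks on integers, \emph{Probab. Theory Related Fields} 133 (2005), 98--122.

\end{thebibliography}

\end{document}
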